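\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\dloc}{d^{\mathrm{loc}}_{\mathrm{GH}}}

\begin{document}
\title{\textsc{A Short Proof that Large, Lengthy Graphs\\ Look Locally Like Lines}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benjamini and Hutchcroft used unimodular random graphs and ergodic theory to show that a large graph with uniformly integrable degrees and diameter comparable to its volume resembles $\R$, at a suitable scale, around a positive fraction of its vertices. We prove this by applying the pigeonhole principle to the distance layers around a longest geodesic. The proof needs no assumption on the degrees, finds a single scale for all of these vertices, and gives an explicit rate of convergence.
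\end{abstract}

\section{Introduction}

This note gives a short counting proof of the theorem of Benjamini and Hutchcroft \cite{BH} that large, lengthy graphs look locally like lines. We obtain it in the following stronger form. Here $d_G$ denotes graph distance in $G$, $d_\R$ is the Euclidean metric, and $\dloc$ is the \emph{local Gromov-Hausdorff metric}, whose definition is recalled in Section~\ref{sec:GH}.

\begin{theorem}\label{thm:main}
Let $C<\infty$, and for each $n\geq1$ let $G_n=(V_n,E_n)$ be a finite, connected graph satisfying $|V_n|\leq C\diam(G_n)$. If $|V_n|\to\infty$, then there are sets $A_n\subseteq V_n$ and numbers $\eps_n>0$ such that $\liminf_{n\to\infty}|A_n|/|V_n|\geq C^{-1}$ and
\[
\lim_{n\to\infty}\,\sup_{v\in A_n}\dloc\Bigl((V_n,\eps_n d_{G_n},v),\,(\R,d_\R,0)\Bigr)=0.
\]
\end{theorem}

The original statement \cite[Theorem 1.1]{BH} assumes in addition that the degree distributions are uniformly integrable, and allows $\eps_n$ to depend on $v$. It therefore follows immediately from Theorem~\ref{thm:main}. Examples in \cite{BH} show that the constant $C^{-1}$ is best possible and that the scale cannot be prescribed independently of the graphs.

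\medskip

The only earlier proof that we know of is the one in \cite{BH}. It passes to a Benjamini-Schramm limit of the graphs marked with a longest geodesic, obtains a stationary sequence along the limiting geodesic from the mass-transport principle, studies that sequence with the ergodic theorem and the Borel-Cantelli lemma, and returns to finite graphs by compactness. Along the way it gives information about the ends and growth of the limit \cite[Theorem 1.2]{BH}, a subject taken further by Bowen, Kun, and Sabok \cite[Proposition 2.1]{BKS}. We neither use nor reprove these results on infinite graphs. For \emph{transitive} graphs, Benjamini, Finucane, and Tessera \cite{BFT} reach much stronger conclusions, which describe the geometry on the scale of the diameter.

\medskip

\noindent\textbf{Layers around a geodesic.}
We work with one finite graph at a time. Fix a geodesic whose length is the diameter $D$, and sort the vertices into layers according to their distance from it. Since the layers are disjoint and the harmonic series diverges, there is an $r$ for which the $r$th layer has far fewer than $D/r$ vertices. Most points of the geodesic are then much further than $r$ from this layer. Around such a point, a ball of radius much larger than $r$ misses the layer and so is trapped within distance $r$ of the geodesic. This leads to the following estimate, from which Theorem~\ref{thm:main} follows by letting $K$ grow slowly.

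\begin{theorem}\label{thm:finite}
Let $G=(V,E)$ be a finite, connected graph of diameter $D\geq2$, and let $K\geq1$ be an integer. There are a set $A\subseteq V$ and a number $\eps>0$ such that
\[
|A|\geq D-\frac{9K^2|V|}{\log D}
\qquad\text{and}\qquad
\dloc\Bigl((V,\eps d_G,v),\,(\R,d_\R,0)\Bigr)\leq\frac4K
\quad\text{for all }v\in A.
\]
\end{theorem}

The plan of showing that the graph is thin around most points of a longest geodesic is due to Benjamini and Hutchcroft, and the correspondence in Lemma~\ref{lem:trap} is a variant of theirs. Selecting a good radius by comparison with the harmonic series is a classical device, familiar from the length-area method and the Courant-Lebesgue lemma \cite{Courant}. Our contribution is the observation that this device, applied to the layers, replaces all of the probability and compactness in \cite{BH}.

\subsection{The Gromov-Hausdorff metric}\label{sec:GH}

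We use the same conventions as \cite{BH}, and need nothing beyond the definitions; see \cite{BBI} for background. A \textbf{correspondence} between pointed metric spaces $\mathbf X=(X,d_X,o_X)$ and $\mathbf Y=(Y,d_Y,o_Y)$ is a relation $\mathscr R\subseteq X\times Y$ that contains $(o_X,o_Y)$ and projects onto both $X$ and $Y$. Its \textbf{distortion} is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over $(x,y),(x',y')\in\mathscr R$. The distance $\dGH(\mathbf X,\mathbf Y)$ is half the infimum of the distortions of all correspondences, and
\[
\dloc(\mathbf X,\mathbf Y)=\sum_{k\geq1}2^{-k}\dGH(\mathbf X_k,\mathbf Y_k),
\]
where $\mathbf X_k$ and $\mathbf Y_k$ are the closed balls of radius $k$ about the base points, with the restricted metrics. These balls have diameter at most $2k$, so relating every point of one to every point of the other gives
\begin{equation}\label{eq:trivial}
\dGH(\mathbf X_k,\mathbf Y_k)\leq k.
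\end{equation}

\section{Proof}

Let $G=(V,E)$ be a finite, connected graph of diameter $D\geq2$. Write $d=d_G$, and write $B(v,t)$ for the closed ball of radius $t$ about $v$. Fix a geodesic $\gamma=\{x_0,\ldots,x_D\}$, so that $d(x_i,x_j)=|i-j|$. For each integer $r\geq1$, let
\[
T_r=\{u\in V:d(u,\gamma)=r\}\cup\{x_0,x_D\}
\]
be the $r$th layer together with the endpoints of $\gamma$. We first check that a ball centred on $\gamma$ that misses $T_r$ is close to an interval.

\begin{lemma}\label{lem:trap}
Let $r,t\geq1$ be integers and let $v\in\gamma$. If $B(v,t)\cap T_r=\emptyset$, then
\[
\dGH\Bigl((B(v,t),d,v),\,([-t,t],d_\R,0)\Bigr)\leq2r.
\]
\end{lemma}

\begin{proof}
Write $B=B(v,t)$ and $v=x_i$. Every vertex of $B$ can be reached from $v$ by a path inside $B$. Along such a path the distance to $\gamma$ starts at $0$, changes by at most $1$ at each step, and never equals $r$. Hence every vertex of $B$ is within distance $r-1$ of $\gamma$.

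The function $f(u)=d(x_0,u)-i$ is $1$-Lipschitz and satisfies $f(x_j)=j-i$. Since $x_0,x_D\notin B$, we have $t<i<D-t$, so $f$ maps $B$ onto $\{-t,\ldots,t\}$. Given $u,w\in B$, choose $u',w'\in\gamma$ within distance $r-1$ of $u,w$ respectively. Then $d(u',w')=|f(u')-f(w')|$, and so
\[
|f(u)-f(w)|\leq d(u,w)\leq|f(u')-f(w')|+2(r-1)\leq|f(u)-f(w)|+4(r-1).
\]
Thus $\{(u,y)\in B\times[-t,t]:|f(u)-y|\leq1/2\}$ is a correspondence with distortion at most $4(r-1)+1\leq4r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The layers are disjoint, so $\sum_{r=1}^D|T_r|\leq|V|+2D\leq3|V|$. Since $\sum_{r=1}^D1/r\geq\log D$, we can fix $r\in\{1,\ldots,D\}$ such that
\[
|T_r|\leq\frac{3|V|}{r\log D}.
\]
Set
\[
\eps=\frac1{Kr}
\qquad\text{and}\qquad
A=\{v\in\gamma:B(v,K^2r)\cap T_r=\emptyset\}.
\]
If $x_i$ and $x_j$ are both within distance $K^2r$ of the same vertex, then $|i-j|\leq2K^2r$. Each vertex of $T_r$ therefore excludes at most $2K^2r+1\leq3K^2r$ vertices of $\gamma$ from $A$, so that
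\[
|A|\geq D-3K^2r\,|T_r|\geq D-\frac{9K^2|V|}{\log D}.
\]

Now let $v\in A$. The ball of radius $k$ about $v$ in the metric $\eps d$ is $B(v,kKr)$. For $1\leq k\leq K$ this ball misses $T_r$, so Lemma~\ref{lem:trap}, rescaled by $\eps$, bounds its Gromov-Hausdorff distance from $[-k,k]$ by $2r\eps=2/K$. Using \eqref{eq:trivial} for $k>K$, we obtain
\[
\dloc\Bigl((V,\eps d,v),\,(\R,d_\R,0)\Bigr)
\leq\frac2K+\sum_{k>K}\frac{k}{2^k}
=\frac2K+\frac{K+2}{2^K}\leq\frac4K.\qedhere
\]
\end{proof}

\begin{remark}
The proof shows that if $|V|=o(D\log D)$, then the graph looks like $\R$ from all but $o(D)$ vertices of $\gamma$: let $K\to\infty$ so slowly that $K^2|V|=o(D\log D)$. The following example, which is not needed for Theorem~\ref{thm:main}, shows that this conclusion can fail when $|V|=O(D\log D)$.

Take a path $x_0,\ldots,x_D$ with $D=2^m$. For each $0<i<D$, attach to $x_i$ a path whose length is the largest power of two dividing $i$. This length is at most $\min\{i,D-i\}$, so the resulting tree has diameter $D$, and it has $D+1+mD/2$ vertices. Fix any $x_i$ and any $\eps>0$. If $1/D\leq\eps\leq1$, choose a power of two $1\leq\ell\leq D/2$ with $1/2\leq\eps\ell\leq1$. Some path of length at least $\ell$ is attached within distance $\ell$ of $x_i$, so the rescaled ball of radius $2$ about $x_i$ contains three points at pairwise distance $2\eps\ell\geq1$. Among any three real numbers one distance is the sum of the other two, so every correspondence with $[-2,2]$ has distortion at least $1/3$. For all other $\eps$, the rescaled unit ball has diameter less than $1$, so every correspondence with $[-1,1]$ has distortion at least $1$. The local Gromov-Hausdorff distance to $\R$ is therefore at least $1/24$, from every $x_i$ and at every scale.
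\end{remark}

It remains to choose $K$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D_n=\diam(G_n)\geq|V_n|/C$, so that $D_n\to\infty$. Ignoring the finitely many $n$ with $D_n<2$, let $A_n$ and $\eps_n$ be given by Theorem~\ref{thm:finite} with $K=K_n=\lceil(\log D_n)^{1/3}\rceil$. Then
\[
\frac{|A_n|}{|V_n|}\geq\frac1C-\frac{9K_n^2}{\log D_n}
\qquad\text{and}\qquad
\sup_{v\in A_n}\dloc\Bigl((V_n,\eps_nd_{G_n},v),\,(\R,d_\R,0)\Bigr)\leq\frac4{K_n}.
\]
Both error terms are $O\bigl((\log D_n)^{-1/3}\bigr)$ and hence tend to zero.
\end{proof}

\end{document}
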